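\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\up}{\mathbf e}
\newcommand{\ee}{\mathrm e}
\newcommand{\pb}{\partial_b}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathfrak d}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Magnetothermal and heat-flux-driven instabilities]{Sharp nonlinear stability criterion for the magnetothermal and heat-flux-driven buoyancy instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a stratified, viscous, perfectly conducting plasma in a 3D slab. Heat flows only along the magnetic field, whose lines are anchored in the walls. Such a plasma can be unstable for either sign of the temperature gradient, through the magnetothermal instability (MTI) or the heat-flux-driven buoyancy instability (HBI). We give an explicit critical field strength $M_c$. Below $M_c$ the conductive state is nonlinearly unstable, whatever the inclination of the field. Above $M_c$ it is nonlinearly asymptotically stable for the MTI with a horizontal field, for the HBI with a vertical field and, under an explicit lower bound on the viscosity, for the HBI with a field of any inclination. In these cases we also settle what happens at $M_c$. For all other parameters we show that, apart from marginal cases, the normal modes decide nonlinear stability.
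\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}
In a hot dilute plasma, such as the gas in a galaxy cluster, heat is conducted along the magnetic field and hardly at all across it \cite{Br}. We place such a plasma in the slab $\Omega=\mathbb T^2\times(0,\ell)$, where the flat torus $\mathbb T^2$ has arbitrary periods. The walls have normal $n=(0,0,1)$. The upward direction is a unit vector $\up$, which need not equal $n$. The words \emph{horizontal} and \emph{vertical} refer to $\up$, and the first two coordinates are called \emph{tangential}.

In the Boussinesq approximation the velocity $v$, total pressure $\Pi$, magnetic field $B$ and temperature $T$ satisfy
\begin{equation}\label{euler}
\begin{cases}
\partial_tv+v\cdot\nabla v+\nabla\Pi=\nu\Delta v+\mu\dv\big((\hat B\otimes\hat B:\nabla v)\,\hat B\otimes\hat B\big)+B\cdot\nabla B+(T-\bar T)\up,\\
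\partial_tB+v\cdot\nabla B=B\cdot\nabla v,\qquad \dv v=\dv B=0,\\
\partial_tT+v\cdot\nabla T+\gamma\,\up\cdot v=\kappa\dv\big(\hat B\,(\hat B\cdot\nabla T)\big),\\
v=0,\quad T=\bar T\quad\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\hat B=B/|B|$ and $\bar T(y)=\beta\,\up\cdot y$, and $T-\bar T$ is periodic. The field is measured as a velocity and the temperature as a buoyancy. The constants are the isotropic viscosity $\nu>0$, the Braginskii viscosity $\mu\ge0$, the thermal diffusivity $\kappa>0$, the adiabatic lapse rate $\gamma\ge0$ and the temperature gradient $\beta\in\mathbb R$. The squared buoyancy frequency is $\beta+\gamma$. For $\mu=0$ these are equations (1)--(4) of \cite{PL} with zero resistivity.

\subsection{Lagrangian formulation}
Let $\zeta_0$ be a volume-preserving diffeomorphism of $\overline\Omega$ that fixes the walls pointwise. Let $\zeta=x+\eta$ solve $\partial_t\zeta=v(t,\zeta)$ with $\zeta(0)=\zeta_0$. Then $\det\nabla\zeta=1$, and $\eta=0$ on $\partial\Omega$. We put
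\[
u=v\circ\zeta=\eta_t,\qquad p=\Pi\circ\zeta,\qquad \A=\operatorname{cof}(I+\nabla\eta).
\]
The Eulerian gradient and Laplacian become $(\nabla_\A f)_i=\A_{ij}\partial_jf$ and $\Delta_\A f=\partial_j(\A_{ij}\A_{il}\partial_lf)$.

\subsection{Steady states, frozen-in field and reformulation}
Let $M>0$, and let $b$ be a unit vector with $b_3>0$. Then $(v,B,T)=(0,Mb,\bar T)$ is a steady state, and its field lines join the two walls. We write $\pb=b\cdot\nabla$ and $c=\cos\alpha=b\cdot\up$.

The flow conserves the footpoints of the field lines and the volumes of the flux tubes, so a general field cannot relax to $Mb$. We therefore consider initial fields obtained by displacing $Mb$, that is, $B(0)\circ\zeta_0=M\pb\zeta_0$. Cauchy's formula then gives
\[
B\circ\zeta=M\tau,\qquad \tau:=b+\pb\eta,\qquad (B\cdot\nabla f)\circ\zeta=M\pb(f\circ\zeta).
\]
Since $\dv B=0$, the conduction term becomes $\kappa\pb(|\tau|^{-2}\pb(T\circ\zeta))$. Define
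\[
\psi=T\circ\zeta-\bar T-2\beta c\,b\cdot\eta,\qquad m=2cb-\up,\qquad a=\gamma\up+2\beta c\,b .
\]
Then $(T-\bar T)\circ\zeta=\psi+\beta m\cdot\eta$ and $\pb(T\circ\zeta)=\beta c|\tau|^2+\pb\psi-\beta c|\pb\eta|^2$. Thus \eqref{euler} takes the form
\begin{equation}\label{lag}
\begin{cases}
u_t-\nu\Delta_\A u-\mu\pb\Big(\dfrac{\tau\cdot\pb u}{|\tau|^4}\,\tau\Big)+\nabla_\A p=M^2\pb^2\eta+(\psi+\beta m\cdot\eta)\up,\\[6pt]
\psi_t+a\cdot u=\kappa\,\pb\Big(\dfrac{\pb\psi-\beta c|\pb\eta|^2}{|\tau|^2}\Big),\\[6pt]
\eta_t=u,\qquad\det(I+\nabla\eta)=1,\qquad (\eta,\psi)|_{\partial\Omega}=0 .
\end{cases}
\end{equation}
The steady state is now the zero solution.

\subsection{Previous works}
Balbus \cite{B1,B2} found that a weak horizontal field destabilizes the plasma when $\beta<0$, even if Schwarzschild's condition $\beta+\gamma>0$ holds. This is the MTI. Quataert \cite{Q} found that a weak field with a vertical component does the same when $\beta>0$. This is the HBI. Both analyses use plane waves, and \cite[\S3.3]{Q} estimates the field needed for stability up to factors of order one.

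The linear theory was later extended to overstable modes \cite{BR}, to Braginskii viscosity \cite{K} and to bounded atmospheres \cite{LK}. The closest calculation to ours is that of Gupta, Rathor, Pessah and Chakraborty \cite{GRPC}. They computed marginal linear modes between stress-free plates, and for a vertical field their stationary threshold has the form of \eqref{mc} below. The nonlinear evolution has been explored numerically \cite{PS,MPSQ,PL}. We know of no earlier proof of nonlinear stability or instability for either the MTI or the HBI.

Rigorous results do exist for other viscous non-resistive models with a field transversal to the walls. Tan and Wang \cite{TW} proved global well-posedness near a uniform field. Wang \cite{W} determined the critical field for the Rayleigh--Taylor instability of an interface, leaving aside the case of equality. Jiang and Jiang \cite{JJ} treated B\'enard convection with isotropic conduction and gave separate sufficient conditions for stability and for instability. From \cite{TW,W} we use the elimination of $B$, the Poincar\'e inequality along field lines, and the fact that viscosity and magnetic tension together control normal derivatives.

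\section{Main results}

Let $\nabla_*$ be the tangential gradient, and let $H^{j,s}$ be the space with norm $\|f\|_{j,s}=\|\langle\nabla_*\rangle^sf\|_{H^j(\Omega)}$. The phase space $X^s$ is the Hilbert space of triples $(\eta,u,\psi)$ that vanish on $\partial\Omega$ and satisfy
\[
\|(\eta,u,\psi)\|_{X^s}^2=\|\eta\|_{2,s}^2+\|u\|_{1,s}^2+\|\pb\psi\|_{0,s}^2<\infty .
\]
For $U=(\eta,\psi,p)$ we write $u=\eta_t$ and $U(t)=(\eta,u,\psi)(t)$. On an interval $I$ of length at most one, set $\F^s(I)=L^2(I;H^{0,s})$. Let $\E^s(I)$ consist of the $U$ for which $t\mapsto U(t)\in X^s$ is continuous and
\[
\|U\|_{\E^s(I)}=\sup_I\|U(t)\|_{X^s}+\|u\|_{L^2(I;H^{2,s})}+\|(u_t,\nabla p,\psi_t,\pb^2\psi)\|_{\F^s(I)}<\infty .
\]
Solutions of \eqref{lag} are always required to lie in $\E^2$ locally in time. Data in $X^2$ are \emph{admissible} if $\det(I+\nabla\eta_0)=1$ and $\dv(\A_0^Tu_0)=0$.

We call the steady state \emph{asymptotically stable} if the following holds for each $r\ge4$, with $s=4r+6$. There are $\varepsilon_0,C>0$ such that all admissible data with $\varepsilon:=\|U(0)\|_{X^s}\le\varepsilon_0$ launch a unique global solution, and
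\begin{equation}\label{decay}
\|U(t)\|_{X^2}\le C\varepsilon(1+t)^{-r}.
\end{equation}
For small $\varepsilon$ the map $\zeta$ is then a $C^1$ diffeomorphism, and \eqref{decay} gives the same decay in $L^\infty$ for $v$, $B-Mb$ and $T-\bar T$.

We call the steady state \emph{unstable} if there is $\varepsilon_1>0$ with the following property. For every $j\ge4$ there are admissible data, arbitrarily small in $H^j(\Omega)$, whose solution reaches $\|u(t)\|_{L^2}\ge\varepsilon_1$ at some time.

The critical field strength $M_c\ge0$ is defined by
\begin{equation}\label{mc}
\lambda M_c^2=\max\{\beta\cos^2\alpha,\ \beta\cos2\alpha,\ 0\},\qquad \lambda:=\frac{\pi^2b_3^2}{\ell^2}.
\end{equation}

\begin{thm}\label{T1}
Assume one of the following.
\begin{itemize}
\item[(H1)] The field is horizontal: $\cos\alpha=0$.
\item[(H2)] The field is vertical, $\sin\alpha=0$, and $\gamma+2\beta\ge0$.
\item[(H3)] $\beta>0$ and $\pi^4\nu(\nu+b_3^2\mu)>2\beta\ell^4\sin^22\alpha$.
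\end{itemize}
If $M\ge M_c$, then the steady state is asymptotically stable, with one exception. When {\rm(H1)} holds, $M=M_c$ and the walls are vertical $(\up\cdot n=0)$, it lies on a line of steady states.
\end{thm}

\begin{thm}\label{T2}
If $M<M_c$, then the steady state is unstable. No further condition on the parameters is needed.
\end{thm}

A \emph{mode} is a pair $(k,z)$ such that the linearization of \eqref{lag} has a solution $\ee^{zt+ik\cdot x_*}(\eta,\psi,p)(x_3)$ with $(\eta,\psi)\neq0$. Here $x_*=(x_1,x_2)$, and $k$ lies in the lattice dual to $\mathbb T^2$.

\begin{thm}\label{T3}
Let the parameters be arbitrary, and put $C_*=|\beta|+|a|$.
\begin{enumerate}
\item If some mode has $\re z>0$, then the steady state is unstable.
\item If $M>M_c$ and no mode has $\re z\ge0$, then it is asymptotically stable.
\item The hypotheses of {\rm(2)} hold when $\lambda M^2>C_*+(C_*\ell^2/(\pi^2\nu))^2$.
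\end{enumerate}
\end{thm}

\begin{remark}
The field lines have length $\ell_b=\ell/b_3$. Theorems \ref{T1} and \ref{T2} give the exact thresholds
\[
M_c=\frac{\ell_b}{\pi}\sqrt{-\beta}\quad\text{(MTI, horizontal field)},\qquad M_c=\frac{\ell_b}{\pi}\,|\cos\alpha|\sqrt\beta\quad\text{(HBI)}.
\]
They do not involve $\nu,\mu,\kappa,\gamma$ or the periods. In a horizontal layer the HBI threshold is $\ell\sqrt\beta/\pi$ for every inclination. For $\beta<0$, case (H2) has $M_c=0$, so a vertical field of any strength is stable.
\end{remark}

\begin{remark}
The viscosity condition in (H3) is automatic for a vertical field. In general it cannot be deleted; see Remark \ref{over}. For $\beta<0$ and an oblique field we do not claim that $M_c$ is sharp, and our stability result there is Theorem \ref{T3}. Fields tangent to the walls are not treated.
\end{remark}

\begin{remark}
For the MTI the threshold also governs large disturbances. Let $c=0$ and $\gamma>0$, and test the first two equations of \eqref{lag} with $u$ and $\psi/\gamma$. This shows that
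\[
\int_\Omega\big(|u|^2+M^2|\pb\eta|^2+\beta(\up\cdot\eta)^2+\gamma^{-1}\psi^2\big)
\]
is nonincreasing along solutions of any size. By \eqref{poinc} below, it is positive definite when $M>M_c$.
\end{remark}

The proofs meet two obstacles. First, for an oblique field the buoyancy force $\beta(m\cdot\eta)\up$ is not conservative, so no energy principle is available. We work instead with the resolvent at each tangential frequency $k$. Growing modes come from a short-wave limit of ballooning type \cite{CHT}, in which the operator can be inverted explicitly.

Second, there is no spectral gap, and at $M=M_c$ tension ceases to dominate buoyancy uniformly in $k$. Incompressibility still leaves a margin of size $\jk^{-2}$, so the resolvent bound loses two derivatives. This loss is affordable because viscosity keeps buoyancy from acting on frequency $k$ before times of order $\jk^2$. As a result the linear flow grows at most like $t^2$ with no loss of derivatives, and decays like any power of $t$ with a loss. A fixed point argument with a growing high norm and a decaying low norm then gives stability. It is a semigroup version of the two-tier scheme of Guo and Tice \cite{GT}. For instability we follow a fastest growing mode, in the manner of Guo and Strauss \cite{GS}.

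\medskip\noindent{\bf Notation.}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\jk=(1+|k|^2)^{1/2}$. Constants in $\ls$ may depend on the parameters and on regularity indices, but not on $k$, $z$ or $t$. We also set $I_j=[j,j+1]$ and
\[
L=-\pb^2,\qquad \mathcal Du=-\nu\Delta u+\mu\,b\,L(b\cdot u),\qquad \dd(u)=\nu\|\nabla u\|^2+\mu\|b\cdot\pb u\|^2 .
\]

\section{Linear theory}

The linearization of \eqref{lag}, with forcing, is
\begin{equation}\label{lin}
\begin{cases}
\eta_{tt}+\mathcal D\eta_t+M^2L\eta+\nabla p-(\psi+\beta m\cdot\eta)\up=F,\\
\psi_t+a\cdot\eta_t+\kappa L\psi=G,\\
\dv\eta=0,\qquad(\eta,\psi)|_{\partial\Omega}=0 .
\end{cases}
\end{equation}
In this section functions are complex valued and $\re z\ge0$.

\subsection{The resolvent problem}
Let $L^2_k$ be the space of $L^2$ functions of the form $\ee^{ik\cdot x_*}f(x_3)$. Let $V_k$ be the space of divergence-free fields in $H^1_0\cap L^2_k$. The vector $K=(k,-k\cdot b_*/b_3)$, where $b_*=(b_1,b_2)$, is orthogonal to $b$. Hence
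\[
\pb\big(\ee^{iK\cdot x}f(x_3)\big)=b_3\,\ee^{iK\cdot x}f'(x_3).
\]
With Dirichlet conditions, $L$ therefore has on $L^2_k$ the eigenfunctions $\ee^{iK\cdot x}\sin(j\pi x_3/\ell)$ and the eigenvalues $j^2\lambda$, $j\ge1$. For $f\in H^1_0\cap L^2_k$,
\begin{equation}\label{poinc}
\lambda\|f\|^2\le\|\pb f\|^2,\qquad (|k|^2+\pi^2/\ell^2)\|f\|^2\le\|\nabla f\|^2,\qquad\|\nabla f\|\ls\jk\|\pb f\| .
\end{equation}
By the spectral theorem, $R_z=z(z+\kappa L)^{-1}$ satisfies
\begin{equation}\label{Rz}
\|R_z\|\le\min\Big\{1,\frac{|z|}{\kappa\lambda}\Big\},\quad\|2R_z-I\|\le1,\quad \re(R_zf,f)\ge\|R_zf\|^2,\quad\re\bar z(R_zf,f)\ge0 .
\end{equation}

Replace $\partial_t$ by $z$ in \eqref{lin}. Then $\psi=(z+\kappa L)^{-1}G-R_z(a\cdot\eta)$, and $\eta\in V_k$ solves
\begin{equation}\label{res}
z^2\eta+z\mathcal D\eta+M^2L\eta+\nabla p=\mathcal C_z\eta+f,\qquad \mathcal C_z\eta:=\big(\beta m\cdot\eta-R_z(a\cdot\eta)\big)\up ,
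\end{equation}
where $f=F+\up\,(z+\kappa L)^{-1}G$. Note that $\|\mathcal C_z\|\le C_*$. We first solve \eqref{res} without the buoyancy term. Put
\[
\rho=\rho_k(z)=1+\min\{|z|^{-1},\jk^2\}.
\]

\begin{lem}\label{L1}
For $g\in L^2_k$ the equation $z^2\eta+z\mathcal D\eta+M^2L\eta+\nabla p=g$ has a unique solution $\eta=\mathcal T_k(z)g\in V_k$. It satisfies
\begin{gather}
(1+|z|\jk^2)\|\eta\|+\|\pb\eta\|\ls\|g\|,\label{L1a}\\
(1+|z|)\|\eta\|_{H^2}\ls\rho\,\|g\|.\label{L1b}
\end{gather}
\end{lem}

\begin{proof}
Let $\mathfrak q=z^2\|\eta\|^2+z\dd(\eta)+M^2\|\pb\eta\|^2$. The real part of $\bar z\mathfrak q$ shows that $|z|\dd(\eta)\le|\mathfrak q|$. This controls $|z|^2\|\eta\|^2$ if $|z|\le1$, and $\|\pb\eta\|^2$ if $|z|\ge1$. The definition of $\mathfrak q$ then controls the remaining term, so
\[
|z|^2\|\eta\|^2+|z|\|\nabla\eta\|^2+\|\pb\eta\|^2\ls|\mathfrak q| .
\]
The Lax--Milgram lemma gives a unique solution, for which $|\mathfrak q|\le\|g\|\|\eta\|$. With \eqref{poinc} we obtain \eqref{L1a} and
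\[
|z|^2\|\eta\|\ls\|g\|,\qquad |z|\jk\|\nabla\eta\|\ls\|g\|,\qquad\jk\|\nabla\eta\|\ls\jk^2\|g\| .
\]
Hence $(1+|z|)\jk\|\nabla\eta\|\ls\rho\|g\|$. Lemma \ref{A2}, with right side $g-z^2\eta$, gives \eqref{L1b}.
\end{proof}

The operator $\mathcal T_k(z)$ is compact on $L^2_k$. It is norm continuous for $\re z\ge0$ and holomorphic for $\re z>0$. Equation \eqref{res} reads
\[
\mathcal G_k(z)\eta=\mathcal T_k(z)f,\qquad \mathcal G_k(z):=I-\mathcal T_k(z)\mathcal C_z .
\]
By the Fredholm alternative, $(k,z)$ is a mode exactly when $\mathcal G_k(z)$ is not invertible. By \eqref{L1a} there is $C_0\ge1$ such that
\begin{equation}\label{neumann}
\|\mathcal T_k(z)\mathcal C_z\|\le\tfrac12\qquad\text{if }|z|\jk^2\ge C_0 .
\end{equation}
Stability will follow from the next condition on the remaining region.

\medskip\noindent{\bf (R)} \emph{There is $C$ such that $\|\eta\|\le C\jk^2\|f\|$ whenever $\eta\in V_k$ solves \eqref{res} with $|z|\jk^2\le C_0$.}

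\subsection{Resolvent bounds for $M\ge M_c$}
The following inequality handles the case of equality.

\begin{lem}\label{L2}
Let $w$ be a real unit vector. Suppose that $\theta<\lambda M^2$, or that $\theta=\lambda M^2$ and $w_3\ne0$. Then
\[
M^2\|\pb\eta\|^2-\theta\|w\cdot\eta\|^2\gtrsim\jk^{-2}\|\eta\|^2\qquad\text{for all }\eta\in V_k .
\]
\end{lem}

\begin{proof}
The first case follows from \eqref{poinc}. In the second, let $\phi=\ee^{iK\cdot x}\sin(\pi x_3/\ell)$. Write $\eta=h\phi w+\tilde\eta$ with $h\in\mathbb C$ and $w\cdot\tilde\eta\perp\phi$. The second eigenvalue of $L$ is $4\lambda$, so the left side equals
\[
M^2\big(\|\pb\tilde\eta\|^2-\lambda\|w\cdot\tilde\eta\|^2\big)\ge\tfrac34M^2\|\pb\tilde\eta\|^2 .
\]
Since $\dv\eta=0$, we have $h\,w\cdot\nabla\phi=-\dv\tilde\eta$. Moreover $|w\cdot\nabla\phi|\ge|w_3|(\pi/\ell)|\cos(\pi x_3/\ell)|$. Thus $|h|\ls\|\nabla\tilde\eta\|\ls\jk\|\pb\tilde\eta\|$, and so $\|\eta\|\ls\jk\|\pb\tilde\eta\|$.
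\end{proof}

\begin{prop}\label{P1}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, and $M\ge M_c$. Exclude the exceptional case of Theorem \ref{T1}. Then {\rm(R)} holds.
\end{prop}

\begin{proof}
Normalize $\|\eta\|=1$ and put $\epsilon=\|f\|$. We may assume that $\epsilon\le1$, and we must show that $\epsilon\gtrsim\jk^{-2}$.

\emph{Cases {\rm(H1)} and {\rm(H2)}.} Put $h=\up\cdot\eta$. Then $\mathcal C_z\eta=(\theta h-\gamma'R_zh)\up$, where $(\theta,\gamma')=(-\beta,\gamma)$ under (H1) and $(\theta,\gamma')=(\beta,\gamma+2\beta)$ under (H2). In both cases $\gamma'\ge0$ and $\lambda M_c^2=\max\{\theta,0\}$. Lemma \ref{L2} with $w=\up$ gives
\[
Q:=M^2\|\pb\eta\|^2-\theta\|h\|^2\gtrsim\jk^{-2}.
\]
Testing \eqref{res} with $\eta$, we get
\[
z^2+z\dd(\eta)+Q+\gamma'(R_zh,h)=(f,\eta).
\]
Multiply by $\bar z$ and take real parts. By \eqref{Rz}, $|z|\dd(\eta)\le\epsilon$, so $|z|\ls\epsilon$. The real part of the identity itself gives $Q\le|z|^2+\epsilon\ls\epsilon$, as required.

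\emph{Case {\rm(H3)}.} Put $h_1=c\,b\cdot\eta$, $h_2=(\up-cb)\cdot\eta$ and $h=h_1+h_2$. Then
\[
\up\cdot\eta=h,\qquad m\cdot\eta=h_1-h_2,\qquad a\cdot\eta=\gamma h+2\beta h_1 .
\]
Testing \eqref{res} with $\eta$ now gives
\begin{equation}\label{idH3}
z^2+z\dd(\eta)+Q+\beta\|h_2\|^2+\gamma(R_zh,h)+2\beta(R_zh_1,h_1)+\beta J=(f,\eta),
\end{equation}
where
\[
Q=M^2\|\pb\eta\|^2-\beta\|h_1\|^2,\qquad J=((2R_z-I)h_1,h_2)+(h_2,h_1).
\]
Since $\lambda M^2\ge\beta c^2$, Lemma \ref{L2} with $w=b$ gives $Q\gtrsim\jk^{-2}$.

We have $\re J=2\re(R_zh_1,h_2)$. By \eqref{Rz},
\[
2\re(R_zh_1,h_1)+\re J\ge2\|R_zh_1\|^2-2\|R_zh_1\|\|h_2\|\ge-\tfrac12\|h_2\|^2 .
\]
The real part of \eqref{idH3} therefore yields
\begin{equation}\label{realH3}
Q+\tfrac\beta2\|h_2\|^2\le|z|^2+\epsilon .
\end{equation}
Let $\eta^\perp=\eta-(b\cdot\eta)b$. Then $Q\ge\beta c^2\|\eta^\perp\|^2$ and $\|h_2\|\le|\sin\alpha|\,\|\eta^\perp\|$. Hence
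\[
\tfrac\beta2\|h_2\|^2\le\beta\big(c^2+\tfrac12\sin^2\alpha\big)\|h_2\|^2\le\sin^2\alpha\,\big(Q+\tfrac\beta2\|h_2\|^2\big)\le\sin^2\alpha\,(|z|^2+\epsilon).
\]
Put $\varkappa=\|b\cdot\eta\|\le1$ and $D=\sqrt{2\beta}\,|\sin2\alpha|$. It follows that
\[
\beta|J|\le2\beta\|h_1\|\|h_2\|\le D\varkappa(|z|+\sqrt\epsilon).
\]

Now multiply \eqref{idH3} by $\bar z$ and take real parts. By \eqref{Rz} we get
\[
|z|\dd(\eta)\le D\varkappa(|z|+\sqrt\epsilon)+\epsilon .
\]
On the other hand, \eqref{poinc} and $\varkappa\le1$ give
\[
\dd(\eta)\ge\frac{\pi^2}{\ell^2}(\nu+\mu b_3^2\varkappa^2)\ge D_*\varkappa,\qquad D_*:=\frac{\pi^2}{\ell^2}\sqrt{\nu(\nu+b_3^2\mu)} .
\]
Hypothesis (H3) says that $D<D_*$. So $(1-D/D_*)|z|\dd(\eta)\le(D+1)\sqrt\epsilon$, and $|z|\ls\sqrt\epsilon$. Then \eqref{realH3} gives $Q\ls\epsilon$, as required.
\end{proof}

\begin{remark}\label{over}
Let $\mu=0$ and $\up_*=\up-(\up\cdot n)n\neq0$. Take $k=0$ and $\eta=\up_*\sin(\pi x_3/\ell)$, with $\psi$ a multiple of the same sine. This gives a mode if
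\[
(z^2+\nu\pi^2\ell^{-2}z+W)(z+\kappa\lambda)+z\,a\cdot\up_*=0,\qquad W=\lambda M^2-\beta m\cdot\up_* .
\]
Suppose that $a\cdot\up_*=\gamma|\up_*|^2+2\beta c\,b\cdot\up_*$ is negative. For $\beta>0$ this happens when $\up$ is tilted slightly from $n$ in the direction $-(b_*,0)\ne0$. At $\nu=0$ the cubic $z^3+a_2z^2+a_1z+a_0$ has $a_2a_1-a_0=\kappa\lambda\,a\cdot\up_*<0$. By the Routh--Hurwitz criterion it has a root with $\re z>0$, and this root persists for small $\nu$. So at any given field strength, a small enough viscosity allows instability. Compare the plane-wave overstabilities of \cite{BR}.
\end{remark}

\subsection{Short waves and growing modes}
We identify $L^2_k$ with $L^2(0,\ell)$ by writing $\eta=\ee^{iK\cdot x}\xi(x_3)$. Then $L=-b_3^2\partial_3^2$, and $V_k$ consists of the $\xi\in H^1_0$ with $iK\cdot\xi+\xi_3'=0$. For a unit vector $\omega\perp b$, let $P_\omega$ be the orthogonal projection onto $\omega^\perp$. For $\re q\ge0$ define
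\[
\mathcal G_\omega(q)\xi=\xi-\beta(q+M^2L)^{-1}(m\cdot\xi)\,P_\omega\up .
\]

\begin{lem}\label{L3}
Suppose that $|k_j|\to\infty$, $K_j/|K_j|\to\omega$ and $q_j\to q$, with $\re q_j\ge0$. Put $z_j=q_j/(\nu|K_j|^2)$. Then $\mathcal G_{k_j}(z_j)\to\mathcal G_\omega(q)$ in operator norm. The limit fails to be invertible exactly when
\begin{equation}\label{balloon}
q=\beta\big(\cos2\alpha+(\up\cdot\omega)^2\big)-l^2\lambda M^2\quad\text{for some integer }l\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Let $g_j\rightharpoonup g$ in $L^2$, and put $\xi_j=\mathcal T_{k_j}(z_j)g_j$. By \eqref{L1a}, $\xi_j$ is bounded in $H^1_0$. A subsequence converges to some $\xi$, weakly in $H^1_0$ and strongly in $L^2$. Dividing the constraint by $|K_j|$ shows that $\omega\cdot\xi=0$.

Let $\varphi\in C_c^\infty(0,\ell)$ take values in $\omega^\perp$. Put $\chi=\varphi\times\omega$ and
\[
\varphi_j=\frac{K_j}{|K_j|}\times\chi+\frac{n\times\chi'}{i|K_j|}.
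\]
Then $\ee^{iK_j\cdot x}\varphi_j$ is a curl, so $\varphi_j\in V_{k_j}$. Also $\varphi_j\to\varphi$ in $H^1$. Test the equation for $\xi_j$ with $\varphi_j$. The inertial term tends to zero, and the viscous term equals $q_j(\xi_j,\varphi_j)+O(|K_j|^{-1})$. In the limit,
\[
q(\xi,\varphi)+M^2b_3^2(\xi',\varphi')=(g,\varphi),\qquad\text{that is,}\qquad \xi=(q+M^2L)^{-1}P_\omega g .
\]
So the whole sequence $\xi_j$ converges strongly to this limit, for every weakly convergent sequence $g_j$. The operator $(q+M^2L)^{-1}P_\omega$ is compact, and it follows that $\mathcal T_{k_j}(z_j)$ converges to it in norm. Since $\|R_{z_j}\|\to0$, the first claim follows.

If $\xi\ne0$ lies in the kernel of $\mathcal G_\omega(q)$, then $h=m\cdot\xi$ is nonzero and $(q+M^2L)h=\beta(m\cdot P_\omega\up)h$. Conversely, such an $h$ gives the kernel element $hP_\omega\up$. Finally $m\cdot\omega=-\up\cdot\omega$, so $m\cdot P_\omega\up=\cos2\alpha+(\up\cdot\omega)^2$.
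\end{proof}

As $\omega$ varies, $(\up\cdot\omega)^2$ fills the interval $[0,\sin^2\alpha]$. So the largest value of the right side of \eqref{balloon} is $\max\{\beta\cos2\alpha,\beta\cos^2\alpha\}-\lambda M^2$. This is the origin of \eqref{mc}.

\begin{prop}\label{P2}
\begin{enumerate}
\item If $M<M_c$, then some mode has $\re z>0$.
\item If $M>M_c$ and no mode has $\re z\ge0$, then {\rm(R)} holds.
\item Statement {\rm(3)} of Theorem \ref{T3} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $\omega$ and $q_0>0$ that satisfy \eqref{balloon}. The map $k\mapsto K$ is a linear isomorphism of $\mathbb R^2$ onto $b^\perp$. So there are lattice points with $|k_j|\to\infty$ and $K_j/|K_j|\to\omega$. Take a closed disc in $\{\re q>0\}$, centred at $q_0$, on whose boundary $\mathcal G_\omega$ is invertible.

By Lemma \ref{L3}, the holomorphic functions $q\mapsto\mathcal G_{k_j}(q/(\nu|K_j|^2))$ converge to $\mathcal G_\omega$ uniformly on the disc. For large $j$ their inverses are therefore uniformly bounded on its boundary. Suppose that infinitely many of them were invertible on the whole disc. The maximum principle would bound their inverses at $q_0$. Then $\mathcal G_\omega(q_0)$ would be injective, which is false.

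(2) If (R) fails, there are unit vectors $\eta_j$ and pairs with $|z_j|\langle k_j\rangle^2\le C_0$ such that $\mathcal G_{k_j}(z_j)\eta_j\to0$. If $k_j$ has a bounded subsequence, we obtain a mode with $\re z\ge0$ in the limit. Otherwise $q_j=\nu|K_j|^2z_j$ is bounded, and Lemma \ref{L3} gives a solution of \eqref{balloon} with $\re q\ge0$. This contradicts $M>M_c$.

(3) Let $\re z\ge0$, and let $\eta$ be a unit solution of \eqref{res} with $f=0$. Test with $\eta$ and take real parts, before and after multiplying by $\bar z$. This gives $\lambda M^2\le|z|^2+C_*$ and $\nu\pi^2\ell^{-2}|z|\le C_*$, against the hypothesis. Also $\lambda M_c^2\le|\beta|\le C_*$, so $M>M_c$.
\end{proof}

\subsection{Semigroup bounds}
Let $X^s_0$ be the subspace of $X^s$ on which $\dv\eta=\dv u=0$.

\begin{lem}\label{L4}
Let $s\ge0$ and $I=[t_0,t_1]$ with $|I|\le1$. For $U(t_0)\in X^s_0$ and $(F,G)\in\F^s(I)$, the system \eqref{lin} has a unique solution in $\E^s(I)$, and
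\[
\|U\|_{\E^s(I)}\ls\|U(t_0)\|_{X^s}+\|(F,G)\|_{\F^s(I)} .
\]
\end{lem}

\begin{proof}
The system commutes with $\langle\nabla_*\rangle$, so we may take $s=0$. The form $\dd$ on divergence-free $H^1_0$ fields defines a positive self-adjoint operator. By Lemma \ref{A2} and \eqref{poinc}, its graph norm is equivalent to the $H^2$ norm. The operator $L$ is also positive and self-adjoint. For any such operator $A$, the solution of $w_t+Aw=g$ satisfies
\[
\sup_I\|A^{1/2}w\|+\|(w_t,Aw)\|_{L^2(I;L^2)}\ls\|A^{1/2}w(t_0)\|+\|g\|_{L^2(I;L^2)} .
\]
Apply this to $u$ and to $\psi$, with $\eta=\eta(t_0)+\int_{t_0}^tu$. The remaining terms $L\eta$, $m\cdot\eta$, $\psi$ and $a\cdot u$ are bounded in $L^2$ by $\|U(t)\|_{X^0}$. A contraction argument therefore works on intervals of a fixed length, and we iterate it. The Helmholtz decomposition recovers $\nabla p$.
\end{proof}

Let $S(t)$ be the semigroup on $X^s_0$ given by $F=G=0$, and let $S_k(t)$ be its part at frequency $k$. The next lemma is a quantitative Gearhart--Pr\"uss estimate; compare \cite{HS}.

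\begin{lem}\label{L5}
Let $0\le\sigma\le\sigma_0$ and $N\ge1$. Suppose that for $\re z>\sigma$ the resolvent problem at frequency $k$ is uniquely solvable, with $\|(\eta,z\eta,\psi)\|_{X^0}\le N\|(F,G)\|$. Then
\[
\|S_k(t)\|_{X^0\to X^0}\le CN\ee^{(\sigma-\delta/N)t},
\]
where $C,\delta>0$ do not depend on $k$, $N$ or $\sigma$.
\end{lem}

\begin{proof}
Consider a solution of \eqref{lin} at frequency $k$ with zero data and compactly supported forcing. It grows at most exponentially, so its Laplace transform solves the resolvent problem for large $\re z$. The transform extends holomorphically to $\re z>\sigma$, where it obeys the assumed bound. The Paley--Wiener theorem and causality give, for every $t_1$,
\[
\|\ee^{-\sigma t}U\|_{L^2(0,t_1;X^0)}\le N\|\ee^{-\sigma t}(F,G)\|_{L^2(0,t_1;L^2)} .
\]

Now let $U(t)=S_k(t)U(0)$. Let $\chi$ be smooth, zero near $t=0$ and one for $t\ge1$. Put $h=\chi\ee^{\epsilon t}$ with $0<\epsilon\le1$. Then $(h\eta,h\psi,hp)$ solves \eqref{lin} with zero data and
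\[
F=2h'u+h''\eta+h'\mathcal D\eta,\qquad G=h'(\psi+a\cdot\eta).
\]
Its velocity is $hu+h'\eta$. With all space-time norms taken in $L^2(0,t_1;X^0)$, we obtain
\[
\|\ee^{-\sigma t}hU\|\le CN\big\|\ee^{-\sigma t}(|h'|+|h''|)U\big\|\le C'N\|U(0)\|_{X^0}+C'N\epsilon\,\|\ee^{-\sigma t}hU\| .
\]
Take $\epsilon=1/(2C'N)$ and absorb the last term. To conclude, use Lemma \ref{L4}. It gives $\|U(t)\|_{X^0}\ls\|U\|_{L^2(t-1,t;X^0)}$ for $t\ge2$, and $\|U(t)\|_{X^0}\ls\|U(0)\|_{X^0}$ for $t\le2$.
\end{proof}

\begin{prop}\label{P3}
\begin{enumerate}
\item If {\rm(R)} holds, then for all $s,r\ge0$,
\begin{equation}\label{semi}
\|S(t)\|_{X^s\to X^s}\ls(1+t)^2,\qquad\|S(t)\|_{X^{4r+6}\to X^2}\ls(1+t)^{-r}.
\end{equation}
\item If some mode has $\re z>0$, then $\re z$ attains a maximum $\Lambda$ over all modes, and $\|S(t)\|_{X^2\to X^2}\ls\ee^{3\Lambda t/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
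(1) Where $|z|\jk^2\le C_0$ we have $\jk^2\ls\rho$. So (R) and \eqref{neumann} show that \eqref{res} is always uniquely solvable, with $\|\eta\|\ls\rho\|f\|$. Apply \eqref{L1b} with $g=\mathcal C_z\eta+f$, and use $\|L\psi\|\ls\|G\|+|z|\|\eta\|$. This gives
\[
\|(\eta,z\eta,\psi)\|_{X^0}\ls\rho^2\|(F,G)\| .
\]
For $\re z>\sigma>0$ we have $\rho\le1+1/\sigma$. Lemma \ref{L5} with $\sigma=1/(1+t)$ then gives $\|S_k(t)\|\ls(1+t)^2$. We also have $\rho\le2\jk^2$. So the same lemma with $\sigma=0$ gives, for some $\delta>0$,
\[
\|S_k(t)\|\ls\jk^4\ee^{-\delta t/\jk^4}\ls\jk^{4r+4}(1+t)^{-r}.
\]
Summing over $k$ proves \eqref{semi}.

(2) For each $\delta>0$, the pairs with $\re z\ge\delta$ and $|z|\jk^2\le C_0$ form a compact set. The modes form a closed set, so \eqref{neumann} shows that $\Lambda$ is attained. For the same reason, $\mathcal G_k(z)^{-1}$ is uniformly bounded for $\re z\ge3\Lambda/2$. Since $\rho$ is bounded there too, Lemma \ref{L5} applies with $N$ independent of $k$.
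\end{proof}

\section{Nonlinear stability}

\subsection{Fixed point formulation}
Let $\mathcal PU$ denote the left sides of the first two equations in \eqref{lin}. Then $\mathcal P:\E^s(I)\to\F^s(I)$ is bounded. The first two equations of \eqref{lag} read $\mathcal PU=\mathcal N(U)$, with
\[
\mathcal N(U)=\Big(\dv\big(h_1(\nabla\eta)\nabla u\big)+h_2(\nabla\eta)\nabla p,\ \ \pb\big(h_3(\pb\eta)\pb\psi+h_4(\pb\eta)\big)\Big).
\]
The tensor-valued functions $h_i$ are analytic near $0$ and vanish at $0$, and $h_4'(0)=0$. The volume constraint reads
\[
\dv\eta=\Phi(\eta):=\dv\eta+1-\det(I+\nabla\eta).
\]
The function $\Phi$ is a polynomial in $\nabla\eta$ with only quadratic and cubic terms. By Piola's identity,
\begin{equation}\label{piola}
\Phi'(\eta)u=(I-\A):\nabla u=\dv\big((I-\A^T)u\big).
\end{equation}
Integrating \eqref{piola} along the segment from $0$ to $\eta$ shows that $\int_\Omega\Phi(\eta)=0$ when $\eta$ vanishes on the walls.

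We remove the constraint with a corrector, as is usual in Lagrangian coordinates; see for instance \cite{DM}. With the operator $\mathcal B$ of Lemma \ref{A3}, set
\[
Z(\eta)=\mathcal B\Phi(\eta),\qquad\mathcal Z(U)=(Z(\eta),0,0),\qquad\mathcal R(U)=\mathcal N(U)-\mathcal P\mathcal Z(U).
\]

\begin{lem}\label{L6}
Let $s\ge2$ and $|I|\le1$. Write $|U|_s=\|U\|_{\E^s(I)}$. There is $\delta_s>0$ such that, if $|U|_2,|U'|_2\le\delta_s$, then
\begin{multline}\label{tame}
|\mathcal Z(U)-\mathcal Z(U')|_s+\|\mathcal R(U)-\mathcal R(U')\|_{\F^s(I)}\\
\ls(|U|_2+|U'|_2)\,|U-U'|_s+(|U|_s+|U'|_s)\,|U-U'|_2 .
\end{multline}
\end{lem}

\begin{proof}
Lemma \ref{A3} and \eqref{piola} give
\[
\|Z\|_{2,s}\ls\|\Phi\|_{1,s},\qquad\|Z_t\|_{j,s}\ls\|(I-\A):\nabla u\|_{j-1,s}\quad(j=1,2),\qquad\|Z_{tt}\|_{0,s}\ls\|\partial_t((I-\A^T)u)\|_{0,s}.
\]
The same bounds hold for differences. Expand these right sides, and $\mathcal N$, in power series. Every term is a product of $l\ge2$ factors. With $\mathbb A^s$ as in Lemma \ref{A1}, the norm $|U|_s$ controls
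\[
\nabla\eta,\,u\in L^\infty(I;H^{1,s}),\qquad\nabla u\in L^2(I;H^{1,s}),\qquad\pb\psi\in L^2(I;\mathbb A^s),\qquad\nabla p,\,u_t\in\F^s(I).
\]
No product has more than one factor that is only square integrable in time. No product has more than one factor that is only in $H^{0,s}$, and such a product is estimated in $H^{0,s}$. So Lemma \ref{A1} bounds the multilinear form of degree $l$ by
\[
C_s^l\sum_i|U_i|_s\prod_{j\ne i}|U_j|_2 .
\]
The coefficients of the series grow at most geometrically. Summing over $l$ gives \eqref{tame} if $\delta_s$ is small.
\end{proof}

Let $\mathcal S(\Xi,H)$ be the solution of \eqref{lin} with data $\Xi\in X^s_0$ and forcing $H$. To data $(\eta_0,u_0,\psi_0)$ we attach
\begin{equation}\label{chart}
\Xi=\big(\eta_0-Z(\eta_0),\ u_0-Z'(\eta_0)u_0,\ \psi_0\big).
\end{equation}
By \eqref{piola}, the data are admissible if and only if $\Xi\in X^2_0$. Near the origin of $X^2$, the first component of \eqref{chart} differs from $\eta_0$ by a contraction. For fixed $\eta_0$, the second differs from $u_0$ by a small linear map. So \eqref{chart} is injective there. It follows that a small $U$ solves \eqref{lag} with the given data if and only if
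\begin{equation}\label{fp}
U=\mathcal Z(U)+\mathcal S(\Xi,\mathcal R(U)).
\end{equation}

A solution that stays small in $X^2$ is unique. Indeed, suppose that another solution agrees with it up to time $t_0$. On a short interval starting at $t_0$, both are small in $\E^2$. Lemma \ref{L4} and \eqref{tame} then force them to agree on that interval.

We record Duhamel's formula in discrete form. Let $W_j$ be the value at time $j+1$ of the solution of \eqref{lin} that has forcing $H$ and vanishes at time $j$. By Lemma \ref{L4}, $\|W_j\|_{X^s}\ls\|H\|_{\F^s(I_j)}$ for every $s$, and
\begin{equation}\label{duh}
\|\mathcal S(\Xi,H)\|_{\E^s(I_l)}\ls\|S(l)\Xi\|_{X^s}+\sum_{j<l}\|S(l-1-j)W_j\|_{X^s}+\|H\|_{\F^s(I_l)} .
\end{equation}

\subsection{Global estimates}

\begin{prop}\label{P4}
If {\rm(R)} holds, then the steady state is asymptotically stable.
\end{prop}

\begin{proof}
Let $r\ge4$ and $s=4r+6$, and define
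\[
[U]=\sup_{l\ge0}\Big((1+l)^{-2}\|U\|_{\E^s(I_l)}+(1+l)^r\|U\|_{\E^2(I_l)}\Big).
\]
We have $\|\Xi\|_{X^s}\ls\varepsilon$. So \eqref{semi} and \eqref{duh} give $[\mathcal S(\Xi,0)]\le C_1\varepsilon$.

Let $[U],[U']\le2C_1\varepsilon$. Put $H=\mathcal R(U)-\mathcal R(U')$ and $\theta=\varepsilon[U-U']$. By \eqref{tame},
\begin{equation}\label{Hbounds}
\|H\|_{\F^s(I_j)}\ls\theta(1+j)^{2-r},\qquad\|H\|_{\F^2(I_j)}\ls\theta(1+j)^{-2r}.
\end{equation}
The same bounds hold for $\mathcal Z(U)-\mathcal Z(U')$ in $\E^s(I_j)$ and $\E^2(I_j)$.

Since $r\ge4$, the first bound in \eqref{Hbounds} is summable in $j$. So \eqref{duh} and the first estimate in \eqref{semi} give
\[
\|\mathcal S(0,H)\|_{\E^s(I_l)}\ls\theta(1+l)^2 .
\]
For the low norm, use the second estimate in \eqref{semi} when $j\le l/2$, and the first when $j>l/2$. This gives
\[
\|\mathcal S(0,H)\|_{\E^2(I_l)}\ls\theta(1+l)^{-r}\sum_{j\le l/2}(1+j)^{2-r}+\theta(1+l)^{3-2r}\ls\theta(1+l)^{-r}.
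\]

Thus the right side of \eqref{fp} has Lipschitz constant $O(\varepsilon)$ on the ball $[U]\le2C_1\varepsilon$. It sends $0$ to $\mathcal S(\Xi,0)$. For small $\varepsilon$ it is therefore a contraction of this ball. The fixed point is a global solution and satisfies \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and of Theorem \ref{T3} (2), (3)]
Combine Proposition \ref{P4} with Propositions \ref{P1} and \ref{P2}. In the exceptional case we have $c=0$, $\up\cdot n=0$ and $\lambda M^2=-\beta$. Then
\[
\eta=h\sin(\pi x_3/\ell)\,\up,\qquad u=0,\qquad\psi=p=0
\]
solves \eqref{lag} for every $h\in\mathbb R$.
\end{proof}

\section{Nonlinear instability}

\begin{proof}[Proof of Theorem \ref{T3} (1) and of Theorem \ref{T2}]
By Proposition \ref{P2} (1), it is enough to prove Theorem \ref{T3} (1). Take a mode with $\re z=\Lambda$, as in Proposition \ref{P3}. Its eigenfunction $(\eta^\star,\psi^\star,p^\star)$ is smooth by Lemma \ref{A2}. After multiplying by a complex number, we may assume that $\|\re(z\eta^\star)\|=1$. For an integer $l\ge1$ put
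\[
U^l=\re\big(\ee^{z(t-l)}(\eta^\star,\psi^\star,p^\star)\big),\qquad[U]_l=\max_{0\le j<l}\ee^{\Lambda(l-j)}\|U\|_{\E^2(I_j)} .
\]
Then $U^l$ solves the homogeneous linear problem, and $[U^l]_l\le C_2$ with $C_2$ independent of $l$.

We solve \eqref{fp} on $[0,l]$ with $\Xi=\varepsilon U^l(0)$, that is,
\[
U=\varepsilon U^l+\mathcal Z(U)+\mathcal S(0,\mathcal R(U)).
\]
On the ball $[U]_l\le2C_2\varepsilon$, \eqref{tame} bounds the differences of $\mathcal Z$ and $\mathcal R$ on $I_j$ by
\[
C\varepsilon\,\ee^{-2\Lambda(l-j)}[U-U']_l .
\]
Moreover,
\[
\sum_{i\le j}\ee^{\frac32\Lambda(j-i)}\ee^{-2\Lambda(l-i)}\ls\ee^{-2\Lambda(l-j)} .
\]
By \eqref{duh} and Proposition \ref{P3} (2), the map has Lipschitz constant $O(\varepsilon)$, uniformly in $l$. So for small $\varepsilon$ it has a fixed point with $[U-\varepsilon U^l]_l\le C\varepsilon^2$. Fix such an $\varepsilon$, independent of $l$, with
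\[
\|u(l)\|\ge\varepsilon-C\varepsilon^2\ge\varepsilon/2=:\varepsilon_1 .
\]

It remains to estimate the data. They are admissible, and they solve \eqref{chart} with a smooth $\Xi$ of size $O(\ee^{-\Lambda l})$ in every $H^j$. For $j\ge4$, Lemma \ref{A3} shows that $Z$ is a bounded polynomial map of $H^j\cap H^1_0$ into itself, with no constant or linear part. So for large $l$, \eqref{chart} has a solution of size $O(\ee^{-\Lambda l})$ in $H^j$. Since \eqref{chart} is injective near the origin of $X^2$, this solution is $U(0)$. Letting $l\to\infty$ completes the proof.
\end{proof}

\appendix
\section{Analytic tools}

\subsection{Product estimates}

\begin{lem}\label{A1}
Let $s\ge2$ and $\|f\|_{\mathbb A^s}=\|f\|_{0,s}+\|\pb f\|_{0,s}$. Then
\[
\|fg\|_{0,s}\ls\|f\|_{\mathbb A^s}\|g\|_{0,2}+\|f\|_{\mathbb A^2}\|g\|_{0,s}.
\]
If $Y^s$ denotes either $\mathbb A^s$ or $H^{1,s}$, then $\|fg\|_{Y^s}\ls\|f\|_{Y^s}\|g\|_{Y^2}+\|f\|_{Y^2}\|g\|_{Y^s}$.
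\end{lem}

\begin{proof}
Tangential derivatives are skew-adjoint, so
\[
b_3\,\partial_3\|f(\cdot,x_3)\|^2_{H^s(\mathbb T^2)}=2\re(\pb f,f)_{H^s(\mathbb T^2)} .
\]
Hence $\sup_{x_3}\|f\|_{H^s(\mathbb T^2)}\ls\|f\|_{\mathbb A^s}$. Now integrate in $x_3$ the standard inequality $\|fg\|_{H^s}\ls\|f\|_{H^s}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{H^s}$ on $\mathbb T^2$. The second claim follows by Leibniz's rule.
\end{proof}

\subsection{Stokes regularity}

\begin{lem}\label{A2}
Let $\re z\ge0$, $\theta\ge0$ and $\varrho=|z|+\theta>0$. If $\eta\in V_k$ is a weak solution of $z\mathcal D\eta+\theta L\eta+\nabla p=g\in L^2_k$, then
\[
\varrho\|\eta\|_{H^2}\ls\|g\|+\varrho\jk\|\nabla\eta\| .
\]
If $g\in H^j$, then $\eta\in H^{j+2}$ and $p\in H^{j+1}$.
\end{lem}

\begin{proof}
Call the right side $E$. The equation and \eqref{poinc} give $\jk\|\nabla p\|_{H^{-1}}\ls E$. For $k\ne0$ the pressure has mean zero, so Ne\v cas' inequality $\|p\|\ls\|\nabla p\|_{H^{-1}}$ applies \cite{T}. Thus $\|\nabla_*p\|\ls E$, which is trivial for $k=0$.

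Next, $\partial_3^2\eta_3=-\partial_3\nabla_*\cdot\eta_*$, where $\eta_*=(\eta_1,\eta_2)$. So every second derivative of $\eta$ except $\partial_3^2\eta_*$ is bounded by $\jk\|\nabla\eta\|$. The first two components of the equation then give
\[
\big\|\big((\nu z+\theta b_3^2)I+\mu zb_3^2\,b_*\otimes b_*\big)\partial_3^2\eta_*\big\|\ls E .
\]
This matrix is normal. Its eigenvalues have modulus $\gtrsim\varrho$, because $\re z\ge0$. The estimate follows. The third component of the equation determines $\partial_3p$, and the same three identities give higher regularity by induction.
\end{proof}

\subsection{The divergence corrector}
We recall a classical fact \cite{T}. Let $j\ge1$, $g\in H^{j-2}$ and $f\in H^{j-1}$ with $\int_\Omega f=0$. The problem
\[
-\Delta w+\nabla p=g,\qquad\dv w=f,\qquad w|_{\partial\Omega}=0
\]
has a unique solution with $\int_\Omega p=0$, and $\|w\|_{H^j}+\|p\|_{H^{j-1}}\ls\|g\|_{H^{j-2}}+\|f\|_{H^{j-1}}$. Let $\mathcal Bf$ be the field $w$ for $g=0$.

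\begin{lem}\label{A3}
For $j\ge1$ and $s\ge0$ we have $\|\mathcal Bf\|_{j,s}\ls\|f\|_{j-1,s}$. If $h\in H^1_0$, then $\|\mathcal B\dv h\|_{0,s}\ls\|h\|_{0,s}$.
\end{lem}

\begin{proof}
Since $\mathcal B$ commutes with tangential translations, we may take $s=0$. Only the second bound needs proof. Put $w=\mathcal B\dv h$. Let $(w',p')$ solve the Stokes problem with force $g\in L^2$ and zero divergence. Then $(\nabla w,\nabla w')=0$, so
\[
(w,g)=-(\dv h,p')=(h,\nabla p'),\qquad|(h,\nabla p')|\ls\|h\|\|g\| .\qedhere
\]
\end{proof}

\end{document}
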